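\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\MA}{\mathcal A}
\newcommand{\MF}{\mathcal F}
\newcommand{\MP}{\mathcal P}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title[Limit Frobenius complexity]{Limit Frobenius complexity of Segre products and toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Frobenius complexity of the reductions modulo $p$ of a normal graded ring need not converge as $p\to\infty$. Already in dimension three, finite generation of the ring of Frobenius operators may depend on the residue class of $p$. For normal toric rings we prove that the limit always exists and is a nonnegative integer or $-\infty$. Its value is described in terms of lattice coverings by the bounded faces of the anticanonical polyhedron.
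\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a complete local ring of characteristic $p>0$, and let $E$ be the injective hull of its residue field. The Frobenius actions on $E$ form a noncommutative graded ring $\MF(E)$, which was introduced by Lyubeznik and Smith \cite{LS}. Katzman \cite{Ka} found that this ring need not be finitely generated over $R$. Enescu and Yao \cite{EY1} measured the growth of the number of its generators by an invariant $\cx_F(R)$, the Frobenius complexity of $R$.

The Frobenius complexity depends on $p$ and may be irrational. For the ring defined by the $2$-minors of a generic $m\times n$ matrix with $m>n\geq 2$, however, it tends to $m-1$ as $p\to\infty$, see \cite{EY2}. This raises the problem whether such a \emph{limit Frobenius complexity} always exists, and whether it is an integer. Page \cite{P} computed the limit for the Hibi rings whose anticanonical module is generated in one degree. Answering a question of Page, Miyazaki \cite{M} proved that for every non-Gorenstein Hibi ring it equals the analytic spread of the anticanonical ideal minus one. To our knowledge the existence of the limit has remained open in general, and even for toric rings.

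In this paper we show that the limit does not exist in general, and that it does exist for all normal toric rings. Our approach has features in common with the study of level Hibi rings by Ene, Herzog, Hibi and Saeedi Madani \cite{EHHS}. Following Hibi \cite{H}, they represent the canonical module by the integer solutions of strict inequalities, and they recognize its generators by trying to subtract one solution from another. They also observe that a Segre product truncates the canonical module, at a degree which is controlled by the other factor. Analogues of both ideas appear here for the negative powers of the canonical module. The counting of generators by base $p$ digits and carries goes back to \cite{EY1,EY2} and \cite{P}.

Section~\ref{complexity} contains the definitions, and in Section~\ref{anti} we express the Frobenius complexity of a toric ring by lattice points. In Section~\ref{segre} we take the Segre product of a toric ring with the coordinate ring of a plane curve. The degree of the curve is chosen so that the relevant subtraction just fails to be always possible, and a congruence decides the remaining cases. Theorem~\ref{nolimit} provides, for each $k\geq 2$, a normal graded domain whose Frobenius complexity in characteristic $p>5$ is $k-1$ if $p\equiv 1\pmod 5$, and is $k-2$ otherwise. For $k=1$ the ring of Frobenius operators is finitely generated precisely when $p\not\equiv 1\pmod 5$.

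In Section~\ref{limit} we turn to arbitrary normal toric rings. By Theorem~\ref{toric} their Frobenius complexity is $\ell+O(1/\log p)$, where $\ell$ is the dimension of an explicit polyhedral set which does not depend on $p$. The main point is Lemma~\ref{free}. It shows that the torsion which produces the examples of Section~\ref{segre} can always be avoided in a toric ring. We conclude with examples showing that the formula for Hibi rings does not extend to toric rings.

\section{Frobenius complexity}
\label{complexity}

Let $R$ and $E$ be as in the introduction. Denote by $\MF^e$ the set of additive maps $\varphi\colon E\to E$ with $\varphi(rx)=r^{p^e}\varphi(x)$ for all $r\in R$ and $x\in E$. Then $\MF(E)=\bigoplus_{e\geq 0}\MF^e$ is a ring under composition. For $e\geq 1$ let $c_e$ be the minimal number of generators of the left $R$-module $\MF^e/\sum_{0<j<e}\MF^j\MF^{e-j}$. As in \cite{EY1} we put
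\[
\cx(R)=\inf\{\lambda>0 : c_e=O(\lambda^e)\}\quad\text{and}\quad \cx_F(R)=\log_p\cx(R).
\]
Thus $\cx_F(R)=-\infty$ means that $c_e=0$ for $e\gg0$, that is, $\MF(E)$ is finitely generated over $R$.

Suppose that $R$ is normal. Let $\omega$ be a canonical fractional ideal, and let $\omega^{(s)}$, $s\in\ZZ$, be its reflexive powers. By a theorem of Katzman, Schwede, Singh and Zhang \cite[Theorem~3.3]{KSSZ}, the graded ring $\MF(E)$ is isomorphic to $\bigoplus_{e\geq 0}T_e$, where
\[
T_e=\omega^{(1-p^e)}\quad\text{and}\quad f*g=fg^{p^e}\ \text{ for } f\in T_e,\ g\in T_{e'}.
\]

Our rings will be normal domains $R$, finitely generated and positively graded over a field $K$ of characteristic $p$. The complexity of such a ring is by definition that of its completion at the graded maximal ideal $\mm$. Canonical modules and reflexive powers commute with completion. Hence, with $T_e$ now formed over $R$ itself,
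\begin{equation}
\label{ce}
c_e=\dim_K T_e\Big/\Big(\mm T_e+\sum_{0<j<e}T_j*T_{e-j}\Big).
\end{equation}
If $R_\ZZ$ is a finitely generated flat graded $\ZZ$-algebra whose reductions $R_\ZZ\otimes\FF_p$ are of this kind for large $p$, then its \emph{limit Frobenius complexity} is $\lim_{p\to\infty}\cx_F(R_\ZZ\otimes \FF_p)$, provided this limit exists. We allow the value $-\infty$.

\section{The anticanonical modules of a toric ring}
\label{anti}

By a \emph{toric ring} we mean the ring $K[S]$ of a positive normal affine semigroup $S$. The primitive support forms of the $n$ facets of the cone of $S$ embed the group of $S$ into $\ZZ^n$. If $M$ denotes the image, then $S=M\cap\NN^n$. We fix an element $m_0\in S$ with all entries positive. Inequalities between vectors and integer parts of vectors are taken componentwise, and $\one=(1,\ldots,1)$.

By the theorem of Danilov and Stanley, the vectors in $M$ with positive entries form a $K$-basis of a canonical ideal $\omega$. The usual description of divisorial ideals then shows that
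\begin{equation}
\label{basis}
\omega^{(s)}\ \text{ has the $K$-basis }\ \{\mu\in M : \mu\geq s\one\},
\end{equation}
see \cite[Theorem~6.3.5]{BH} and \cite[Chapter~4]{BG}. For a Hibi ring the coordinates are the differences of an order reversing function along the cover relations, and the case $s=1$ is the basis used in \cite{EHHS}.

Let $G=\ZZ^n/M$ be the class group. We write $[a]$ for the class of $a\in\ZZ^n$, and we set $\delta=[\one]$. After translation by $(p^e-1)\one$, the basis of $T_e$ becomes
\[
\MA_e=\{a\in\NN^n : [a]=(p^e-1)\delta\},
\]
and the product of $a\in\MA_e$ with $c\in\MA_{e'}$ is $a+p^ec$.

We call $a\in\MA_e$ \emph{minimal} if there is no nonzero $m\in S$ with $m\leq a$. We call it \emph{decomposable} if $p^{e-j}c\leq a$ for some $0<j<e$ and some $c\in\MA_j$. In this case $a-p^{e-j}c$ automatically belongs to $\MA_{e-j}$. Hence (\ref{ce}) says that
\begin{equation}
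\label{count}
c_e=\text{the number of minimal indecomposable elements of }\MA_e.
\end{equation}

Some more notation will be needed in Section~\ref{limit}. Let $M_\RR$ be the real span of $M$, and let $\pi\colon\RR^n\to\RR^n/M_\RR=G\otimes\RR$ be the projection. The image of $\gamma\in G$ in $G\otimes \RR$ is denoted by $\bar\gamma$. For $L\subseteq\{1,\ldots,n\}$ we identify $\RR^L$ with the space of vectors supported on $L$, and we put
\[
M_L=M\cap\ZZ^L,\qquad G_L=\{[a] : a\in\ZZ^L\},\qquad H_L=\{[a] : a\in\NN^L\}.
\]
An element $\gamma\in G$ is torsion modulo $G_L$ if and only if $\bar\gamma\in\pi(\RR^L)$.

The set $L$ is called \emph{pointed} if $S\cap\NN^L=\{0\}$, or equivalently, if $M_\RR\cap\RR_{\geq0}^L=\{0\}$. In this case the norm of $\pi(y)$ has a positive minimum on the unit vectors $y\in\RR^L_{\geq 0}$. This gives the following fact.

\begin{Lemma}
\label{bounded}
Let $L$ be pointed and $Y\subseteq\RR^n_{\geq0}$. If $\pi$ and the coordinates outside $L$ are bounded on $Y$, then $Y$ is bounded.
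\end{Lemma}

\section{Segre products}
\label{segre}

The Segre product of two graded vector spaces is $V\#W=\bigoplus_mV_m\otimes_KW_m$. Fix an integer $N\geq5$ which is prime to $6$, and an integer $k\geq1$. Let
\[
A=K[z_0,z_1,z_2]/(z_0^{N+1}+z_1^{N+1}+z_2^{N+1})
\]
with its standard grading. Let $B=K[M\cap\NN^{2k}]$, where $M$ consists of the vectors $(u_1,v_1,\ldots,u_k,v_k)\in\ZZ^{2k}$ with
\[
u_1+v_1=\cdots=u_k+v_k\quad\text{and}\quad u_s+2v_s\equiv0\pmod N\ \text{ for all } s.
\]
We grade $B$ by $u_1+v_1$. The cone of $B$ is the cone over a $k$-cube. Since $N$ is odd, each coordinate takes the value $1$ on $M$. So the coordinates are the primitive support forms, and (\ref{basis}) applies to $B$. Both $A$ and $B$ are defined over $\ZZ$, and $A\#B$ arises by base change from a finitely generated graded $\ZZ$-algebra which is free as a $\ZZ$-module.

\begin{Theorem}
\label{nolimit}
Let $K$ be a field of characteristic $p>N$. Then $R=A\#B$ is a normal domain of dimension $k+2$, and
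\[
\cx_F(R)=\begin{cases}
k-1,&\text{if } p\equiv1\pmod N,\\
k-2,&\text{if } p\not\equiv1\pmod N\text{ and }k\geq2,\\
-\infty,&\text{if } p\not\equiv1\pmod N\text{ and }k=1.
\end{cases}
\]
In particular, the limit Frobenius complexity of these rings does not exist.
\end{Theorem}

The proof requires two lemmas. Observe that $p\nmid N+1$, because $N+1$ is even. Hence $A$ is a normal Gorenstein domain with $\omega_A=A(N-2)$.

\begin{Lemma}
\label{powers}
The ring $R$ is a normal domain of dimension $k+2$, and
\[
\omega_R^{(s)}=A(s(N-2))\,\#\,\omega_B^{(s)}\quad\text{for all } s\in\ZZ,
\]
compatibly with multiplication.
\end{Lemma}

\begin{proof}
The ring $D=A\otimes_KB$ is a normal semigroup ring over $A$, and so it is a normal domain. Give $A_i\otimes B_m$ the degree $i-m$. Then $R=D_0$ is a direct summand of $D$, and is therefore normal. Its dimension is $\dim A+\dim B-1=k+2$.

Consider the graded divisorial ideal $\Omega=z_0^{-(N-2)}A\otimes\omega_B$ of $D$. By flat base change, $\Omega^{(s)}=z_0^{-s(N-2)}A\otimes\omega_B^{(s)}$. The rings $A$ and $B$ are Cohen--Macaulay of dimension at least $2$. Therefore the canonical module of their Segre product is the Segre product of their canonical modules \cite[Theorem~4.3.1]{GW}. Thus $\omega_R=\Omega_0$, and we have to prove that $(\Omega_0)^{(s)}=(\Omega^{(s)})_0$.

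Let $h=f^m\otimes g$, where $m>0$ and where $f\in A_1$ and $g\in B_m$ are nonzero. Then $D_h=R_h[f,f^{-1}]$ is a Laurent polynomial ring over $R_h$, so the two modules agree after inverting $h$. The elements $h$ generate an ideal of $D$ with radical $A_+D\cap B_+D$, which has height at least $2$. Since $R$ is a direct summand of $D$, they generate an $\mm$-primary ideal of $R$. By reflexivity, both $\Omega^{(s)}$ and $(\Omega_0)^{(s)}$ are the intersection of their localizations at the elements $h$. The assertion follows.
\end{proof}

For $e\geq1$ and $i\geq0$ we set
\[
W(e,i)=\{(u,v)\in\NN^2 : u+v=N(p^e-1)+i,\ \ u+2v\equiv3(p^e-1)\!\!\pmod N\}.
\]
By Lemma~\ref{powers} and (\ref{basis}), and with the same translation as in Section~\ref{anti},
\begin{equation}
\label{truncation}
T_e=\bigoplus_{i\geq0}A_i\otimes K\langle W(e,i)^k\rangle.
\end{equation}
Here $K\langle X\rangle$ is the vector space with basis $X$. For $f\otimes\mathbf w\in T_j$ the product is given by $(f\otimes\mathbf w)*(f'\otimes\mathbf w')=ff'^{\,p^j}\otimes(\mathbf w+p^j\mathbf w')$.

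Let $0\leq i<N$ and $w=(u,v)\in W(e,i)$. For $0<j<e$ we say that $w$ \emph{splits at} $j$ if $p^jw'\leq w$ for some $w'\in W(e-j,0)$. In this case $w-p^jw'\in W(j,i)$.

We attach two numbers to $w$. Let $\alpha(w)$ be the largest $j$ with $0<j<e$ such that each of $u$ and $v$ is congruent modulo $p^j$ to one of $-1,\ldots,-(N-1)$. If there is no such $j$, put $\alpha(w)=0$. Let $\beta(w)$ be the least $j\geq0$ with $\min\{u,v\}<p^j$. From $p>N$ we get $\alpha(w)\leq\beta(w)\leq e+1$. Since either coordinate determines $w$,
\begin{equation}
\label{number}
|\{w\in W(e,i) : \alpha(w)=\alpha,\ \beta(w)=\beta\}|\leq 2Np^{\beta-\alpha}.
\end{equation}

\begin{Lemma}
\label{split}
Let $w$ be as above and $0<j<e$.
\begin{enumerate}
\item[{\rm (a)}] If $\alpha(w)<j\leq\beta(w)-2$, then $w$ splits at $j$.
\item[{\rm (b)}] If $p\not\equiv1\pmod N$ and $j+1\leq\beta(w)-2$, then $w$ splits at $j$ or at $j+1$.
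\item[{\rm (c)}] If $j\geq\beta(w)$ and $p^{e-j}\equiv1\pmod N$, then $w$ splits at $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $q=p^j$ and $q'=p^{e-j}$. The set $W(e-j,0)$ consists of the pairs $(u',v')\in\NN^2$ with
\begin{equation}
\label{wprime}
u'+v'=N(q'-1)\quad\text{and}\quad v'\equiv3(q'-1)\pmod N.
\end{equation}
Write $u=qU+u_0$ and $v=qV+v_0$ with $0\leq u_0,v_0<q$, and let $h=U+V-N(q'-1)$. Then $w$ splits at $j$ if and only if (\ref{wprime}) has a solution in $\NN^2$ with $V-h\leq v'\leq V$. We have
\[
q(N-h)=u_0+v_0+N-i,
\]
and the right hand side lies strictly between $0$ and $3q$. Hence $h=N-1$ or $h=N-2$.

In the situation of (c), one of $U,V$ is zero, and the other exceeds $N(q'-1)$. So we may take $w'=(N(q'-1),0)$ or $w'=(0,N(q'-1))$.

Now suppose that $j\leq\beta(w)-2$ and that $w$ does not split at $j$. Then $U,V\geq p>N$, so that $[V-h,V]\subseteq[0,N(q'-1)]$. The interval $[V-h,V]$ must therefore miss the residue class of $3(q'-1)$. This forces
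\[
h=N-2\quad\text{and}\quad V+1\equiv3(q'-1)\pmod N.
\]
The first condition gives $(q-u_0)+(q-v_0)=N-i$. Hence $j\leq\alpha(w)$, which proves (a).

Moreover, $v=q(V+1)-\varepsilon$ with $0<\varepsilon<N$. The number $\varepsilon$ is determined by $v$ modulo $p$, so it does not depend on $j$. The definition of $W(e,i)$ gives $v\equiv3(qq'-1)-i\pmod N$. Together with the second condition this yields
\[
3p^j\equiv3+i-\varepsilon\pmod N.
\]
If this holds for both $j$ and $j+1$, then $p\equiv1\pmod N$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nolimit}]
Put $\rho=1$ if $p\equiv1\pmod N$, and $\rho=2$ otherwise. We call $(w_1,\ldots,w_k)\in W(e,i)^k$ \emph{rigid} if there is no $j$ at which all the $w_s$ split.

We first bound $c_e$ from above. If $i\geq N$, then $(N,0)$ or $(0,N)$ can be subtracted from any element of $W(e,i)$, and $A_i=A_NA_{i-N}$. So the summands of (\ref{truncation}) with $i\geq N$ lie in $\mm T_e$. If $i<N$ and $\mathbf w\in W(e,i)^k$ is not rigid, then $A_i\otimes\mathbf w\subseteq T_j*T_{e-j}$ for some $0<j<e$. Hence, up to a constant factor, $c_e$ is at most the number of rigid tuples with $i<N$.

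Consider a rigid tuple, and write $\alpha_s=\alpha(w_s)$ and $\beta_s=\beta(w_s)$. Call $j$ \emph{regular} if $0<j<e-N$ and $j$ has distance at least $N+2$ from all $\alpha_s$ and $\beta_s$. The number of non-regular $j\in\{1,\ldots,e\}$ is bounded in terms of $k$ and $N$.

We claim that for regular $j$ the condition $\alpha_s<j<\beta_s$ fails for at least $\rho$ indices $s$. By Lemma~\ref{split}(a), each $w_s$ satisfying this condition splits at all of $j,\ldots,j+N$. So rigidity implies that the condition fails for some $s$. Suppose that $\rho=2$ and that it fails for this $s$ only. If $j<\alpha_s$, then $w_s$ splits at $j$ or $j+1$ by Lemma~\ref{split}(b). If $j>\beta_s$, then $w_s$ splits at one of $j,\ldots,j+N$ by Lemma~\ref{split}(c), since the order of $p$ modulo $N$ is less than $N$. Both cases contradict rigidity, and the claim follows.

If $k<\rho$, the claim shows that there is no regular $j$. Then $e$ is bounded, and $\cx_F(R)=-\infty$. From now on let $k\geq\rho$. Summing over $j$, we obtain
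\[
\sum_{s=1}^k(\beta_s-\alpha_s)\leq(k-\rho)e+O(1).
\]
There are at most $(e+2)^{2k}$ choices for the numbers $\alpha_s$ and $\beta_s$. So (\ref{number}) gives $c_e=O(e^{2k}p^{(k-\rho)e})$.

For the lower bound, let $e\geq2$ be such that $p^e\equiv1\pmod N$. Then $W(e,1)$ is defined by $u+v=N(p^e-1)+1$ and $v\equiv-1\pmod N$. It has $p^e-1$ elements, and among them are
\[
w^+=\big(N(p-1)p^{e-1}-N+2,\ Np^{e-1}-1\big),\qquad w^-=\big(N(p^e-2)+2,\ N-1\big).
\]
Let $0<j<e$ and $q'=p^{e-j}$, and let $w'=(u',v')$ satisfy (\ref{wprime}).

Suppose that $q'\equiv1\pmod N$. Then $u'$ and $v'$ are multiples of $N$. The inequality $p^jw'\leq w^+$ would give $u'\leq N(p-1)p^{e-1-j}-N$ and $v'\leq Np^{e-1-j}-N$. Hence $u'+v'\leq N(q'-2)$, contrary to (\ref{wprime}). So $w^+$ does not split at $j$.

Suppose that $q'\not\equiv1\pmod N$. Then $v'\neq0$, and so $p^jv'>N-1$. Thus $w^-$ does not split at $j$.

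It follows that every tuple in $W(e,1)^k$ is rigid which begins with $w^+$ if $\rho=1$, and with $w^+,w^-$ if $\rho=2$. Now consider the summand $i=1$ of (\ref{truncation}). It meets $\mm T_e$ trivially, because $B_1=0$. A product of homogeneous elements can lie in it only if the second factor has $i=0$, and such products involve only non-rigid tuples. Therefore $c_e\geq(p^e-1)^{k-\rho}$ for infinitely many $e$, and we conclude that $\cx(R)=p^{k-\rho}$.

Finally, both values of $\rho$ occur for infinitely many primes, by Dirichlet's theorem.
\end{proof}

\section{The limit for toric rings}
\label{limit}

We return to an arbitrary toric ring $K[S]$ and to the notation of Section~\ref{anti}. Its \emph{anticanonical polyhedron} is
\[
\MP=\{x\in\RR^n_{\geq0} : \pi(x)=\bar\delta\}.
\]
Let $F$ be a nonempty face of $\MP$. The points in its relative interior have a common support $L$, which we call the support of $F$. Then $\aff F=\{y\in\RR^L : \pi(y)=\bar\delta\}$, and $F$ is bounded if and only if $L$ is pointed.

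A subset $J\subseteq L$ is called \emph{admissible} if there is a vector $o\in M_\RR$ with $o_i>0$ for $i\notin L$ and $o_i\leq0$ for $i\in J$. The vector $m_0$ shows that $J=\emptyset$ is always admissible. We consider the half-open face $F^J=\{x\in F : x_i>0\text{ for all }i\in J\}$ and the set
\[
U(F,J)=\aff F\setminus(F^J+M_L)
\]
of points which are not covered by its lattice translates. We define
\[
\ell=\max\{\dim U(F,J) : F\text{ a bounded face of }\MP,\ J\text{ admissible}\},
\]
where $\dim\emptyset=-\infty$.

\begin{Theorem}
\label{toric}
There are positive constants $c,c',p_0$, depending only on $S$, such that
\[
c\,p^{\ell}\leq\cx(K[S])\leq c'p^{\ell}
\]
for every field $K$ of characteristic $p\geq p_0$. Here $p^{-\infty}=0$. In particular, the limit Frobenius complexity of $\ZZ[S]$ exists and is equal to $\ell\in\NN\cup\{-\infty\}$.
\end{Theorem}

We begin with a description of the sets $U(F,J)$. Each $y\in\aff F$ has a unique decomposition
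\begin{equation}
\label{round}
y=g+t,\quad g\in\ZZ^L,\quad t_i\in(0,1]\text{ for }i\in J,\quad t_i\in[0,1)\text{ for }i\in L\setminus J.
\end{equation}
For $\mu\in M_L$ we have $y-\mu\in F^J$ if and only if $g-\mu\geq0$. Hence
\begin{equation}
\label{uncovered}
y\in U(F,J)\quad\Longleftrightarrow\quad[g]\notin H_L.
\end{equation}
Thus $U(F,J)$ is a union of cells of the arrangement of the hyperplanes $y_i=z$, $z\in\ZZ$, in $\aff F$. If $I(y)=\{i : y_i\notin\ZZ\}$, then the cell of $y$ has dimension $\rank M_{I(y)}$.

\begin{Lemma}
\label{free}
Suppose that $\ell\geq0$. Then there are a bounded face $F$ with support $L$, an admissible set $J$ and a point $y\in U(F,J)$ such that $\rank M_{I(y)}=\ell$ and $G_L/G_{I(y)}$ is torsion-free.
\end{Lemma}

\begin{proof}
Choose $F$, $J$ and $y\in U(F,J)$ with $\rank M_I=\ell$, where $I=I(y)$. For a set $L'\supseteq L$ consider the following condition.
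\begin{enumerate}
\item[$(*)$] If $m\in M_\RR\cap\RR^{L'}$ and $m_i\geq0$ for all $i\notin I$, then $m\in\RR^I$.
\end{enumerate}
The set $L$ itself satisfies $(*)$. Indeed, suppose that $m$ violates it, and let $y'=y-\varepsilon m$ with small $\varepsilon>0$. The integral parts of $y'$ and $y$ in (\ref{round}) satisfy $g'\leq g$. So $[g']\notin H_L$, and $y'\in U(F,J)$ by (\ref{uncovered}). But $I(y')=I\cup\supp m$, and hence $\rank M_{I(y')}>\ell$. This contradicts the definition of $\ell$.

If $G_L/G_I$ is torsion-free, we are done. Otherwise there are $b\in\ZZ^L$ and $s\in\RR^I$ with $[b]\notin G_I$ and $\pi(b)=\pi(s)$. Let $Z$ be the set of all $z\in\RR^n$ with
\[
\pi(z)=\bar\delta,\qquad 0\leq z_i<1\ \text{ for }i\notin L,\qquad z_i<b_i+1\ \text{ for }i\in L\setminus I.
\]
It contains $b-s+\one-\varepsilon m_0$ for small $\varepsilon>0$. Choose $z\in Z$ such that $L'=L\cup\supp z$ is minimal.

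We claim that $L'$ satisfies $(*)$. A vector $m$ violating $(*)$ for $L'$ must have a positive entry outside $L$, since $L$ satisfies $(*)$. Subtract from $z$ the largest multiple of $m$ which keeps the entries outside $L$ nonnegative. The result lies in $Z$ and contradicts the minimality of $L'$.

Since $I$ is pointed, $(*)$ implies that $L'$ is pointed. For $x$ in the relative interior of $F$ and small $\varepsilon>0$, the point $(1-\varepsilon)x+\varepsilon z$ belongs to $\MP$ and has support $L'$. So $L'$ is the support of a bounded face $F'$, and $z\in\aff F'$.

Suppose that $z-\mu\in F'$ for some $\mu\in M_{L'}$. For $i\notin I$ we then have $\mu_i\leq z_i<b_i+1$, and so $b_i-\mu_i\geq0$. Applying $(*)$ to $m=b-\mu-s$, we get $b-\mu\in\ZZ^I$. This contradicts $[b]\notin G_I$. Hence $z\in U(F',\emptyset)$.

As $F'$ is compact, the set $F'+M_{L'}$ is closed. So $U(F',\emptyset)$ is a nonempty open subset of $\aff F'$, and it contains a point $y'$ in a cell of full dimension. Let $I'=I(y')$. Then $\rank M_{I'}=\rank M_{L'}\geq\rank M_I=\ell$, and equality holds by the definition of $\ell$. Furthermore $M_{L'}\subseteq\ZZ^{I'}$, so that $G_{L'}/G_{I'}\cong\ZZ^{L'\setminus I'}$. Thus $F'$, $\emptyset$ and $y'$ have the required properties.
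\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
Throughout, ``large'' and ``bounded'' refer to bounds which depend only on $S$. We assume that $p$ is large. In particular, $p$ does not divide the order of the torsion subgroup of any $G/G_L$.

\medskip
\emph{The upper bound.} The set $\Gamma=\{\eta\in G : \bar\eta\in\pi([0,1]^n)\}$ is finite. Choose a number $C$ which exceeds all entries of the minimal generators of $S$, and which has the following property: whenever $\eta\in\Gamma$ and $\delta-\eta\in H_L$, there is $u\in\NN^L$ with $[u]=\delta-\eta$ and $u\leq C\one$. Let $p>C$.

Let $a\in\MA_e$ be minimal and indecomposable. For $0\leq j\leq e$ we put
\[
a_j=\lfloor a/p^{e-j}\rfloor,\qquad r_j=(a+\one)/p^{e-j}-a_j,\qquad \eta_j=p^j\delta-[a_j],
\]
and $L_j=\supp a_j$. Then $r_j\in(0,1]^n$ and $\pi(r_j)=\bar\eta_j$, so that $\eta_j\in\Gamma$. The sets $L_j$ increase with $j$. For $0\leq j<e$ the digit vector $d_j=a_{j+1}-pa_j$ satisfies
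\begin{equation}
\label{digits}
d_j\in\{0,\ldots,p-1\}^{L_{j+1}}\quad\text{and}\quad[d_j]=p\eta_j-\eta_{j+1}.
\end{equation}

Since $a$ is minimal, the positions at which $a$ is at least $C$ form a pointed set. Hence $L_j$ is pointed for $j<e$. By Lemma~\ref{bounded} it also follows that $(a+\one)/p^e$ is bounded. So there are only boundedly many possibilities for $a_0$. Next we note that
\begin{equation}
\label{notin}
\delta-\eta_j\notin H_{L_j}\quad\text{if }0<j<e\text{ and }L_{j-1}=L_j.
\end{equation}
Indeed, in this case all nonzero entries of $a_j$ are at least $p$. If (\ref{notin}) failed, we could find $u$ with $0\leq u\leq a_j$ and $[u]=\delta-\eta_j$. Then $a_j-u\in\MA_j$, and $a$ would be decomposable.

For $0<j<e$ let $\sigma_j=(L_{j-1},L_j,\eta_j)$. Call $j$ \emph{recurrent} if $\sigma_{j'}=\sigma_{j''}$ for some $0<j'\leq j<j''<e$. The non-recurrent indices $j>0$ have pairwise distinct $\sigma_j$, so their number is bounded.

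Fix $j'<j''$ with $\sigma_{j'}=\sigma_{j''}$. Then the sets $L_{j'-1},\ldots,L_{j''}$ are all equal to one pointed set $L$. For $j'\leq j\leq j''$ let
\[
Q_j=\{t\in[0,1]^L : \pi(t)=\bar\eta_j\}.
\]
We claim that these polytopes are nonempty and have dimension at most $\ell$.

The map $\varphi_j(t)=(d_j+t)/p$ is an injective affine contraction of $[0,1]^L$ into itself, and (\ref{digits}) gives
\[
\pi(\varphi_j(t))-\bar\eta_j=(\pi(t)-\bar\eta_{j+1})/p.
\]
Hence $\varphi_j(Q_{j+1})\subseteq Q_j$, and the fixed point of $\varphi_{j'}\circ\cdots\circ\varphi_{j''-1}$ lies in $Q_{j'}=Q_{j''}$. Thus all $Q_j$ are nonempty and have the same dimension. For $t\in Q_j$ the point $(a_j+t)/p^j$ lies in $\MP$ and has support $L$. So $L$ is the support of a bounded face $F$, and $\delta$ is torsion modulo $G_L$.

Modulo $G_L$ we have $\eta_j\equiv p^j\delta$. Since $\eta_{j'}=\eta_{j''}$ and $p$ is prime to the order of $\delta$ in $G/G_L$, it follows that $p^{j''-j'}\delta\equiv\delta$. Choose $j$ with $j'\leq j<j''$ which is divisible by $j''-j'$. Then $\delta-\eta_j=[g]$ for some $g\in\ZZ^L$, and $[g]\notin H_L$ by (\ref{notin}).

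Let $J$ be the set of coordinates which are identically $1$ on $Q_j$, and let $t$ be in the relative interior of $Q_j$. The vector $o=r_j-t$ shows that $J$ is admissible. Moreover, $g+t\in\aff F$ is decomposed as in (\ref{round}). So $g+t\in U(F,J)$ by (\ref{uncovered}). Hence $\dim Q_j\leq\ell$, and the claim is proved.

If $\ell=-\infty$, the claim shows that there is no recurrent index. Then $e$ is bounded, and $\cx(K[S])=0$.

Now let $\ell\geq0$, and fix a sequence $(L_j,\eta_j)_{0\leq j\leq e}$ which occurs. For a recurrent $j$, fix $t\in Q_{j+1}$. Every solution $d_j$ of (\ref{digits}) lies in $pQ_j-t$. The points of this polytope are determined by a fixed set of at most $\ell$ coordinates, so there are at most $p^\ell$ solutions. For a non-recurrent $j$ there are at most $p^n$ solutions. The element $a$ is determined by $a_0$ and the $d_j$. Therefore (\ref{count}) gives
\[
c_e\leq p^{O(1)}\,(2^n|\Gamma|)^{e+1}\,p^{\ell e},
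\]
and so $\cx(K[S])\leq2^n|\Gamma|\,p^\ell$.

\medskip
\emph{The lower bound.} We may assume that $\ell\geq0$. Take $F$, $L$, $J$ and $y$ from Lemma~\ref{free}, put $I=I(y)$, and write $y=g+t$ as in (\ref{round}). Let $\gamma=[g]$ and $\eta=\delta-\gamma$. Then $\gamma\in G_L\setminus H_L$ and $\bar\eta=\pi(t)$.

Since $\delta$ is torsion modulo $G_L$, there is $\nu\geq1$ such that $(p^j-1)\delta\in G_L$ if and only if $\nu$ divides $j$. Put $q=p^\nu$. We construct elements of $\MA_e$ from three kinds of pieces.

(i) There is $b\in\NN^L$ with support $L$ and $[b]=(q-1)\delta+\gamma$. To see this, fix $x$ in the relative interior of $F$. The solutions of the equation in $\ZZ^L$ form a coset of $M_L$, whose real affine span contains $(q-1)x+g$. So some solution has bounded distance from this point, and it is positive on $L$ for large $p$.

(ii) The set $D=\{d\in\{0,\ldots,q-1\}^L : [d]=(q-1)\eta\}$ has at least $cq^\ell$ elements, for a constant $0<c\leq1$. Write $t=t'+t''$ with $t'\in(0,1)^I$ and $t''\in\{0,1\}^{L\setminus I}$. The element $\tau=\eta-[t'']$ is torsion modulo $G_I$, because $\bar\tau=\pi(t')$. Also $(q-1)\tau\in G_L$. Since $G_L/G_I$ is torsion-free, it follows that $(q-1)\tau\in G_I$.

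Thus the vectors $d'\in\ZZ^I$ with $[d']=(q-1)\tau$ form a coset of the lattice $M_I$ of rank $\ell$. The real affine span of this coset contains $(q-1)t'$. As $t'$ is an interior point of the cube, at least $cq^\ell$ of these vectors lie in $[0,q-1]^I$. For each of them, $d'+(q-1)t''\in D$.

(iii) There is $d^*\in\ZZ^n$ with $[d^*]=p\eta-\delta$ and $-p\one\leq d^*\leq(p-1)\one$, whose entries outside $L$ are nonnegative and bounded. Let $\kappa$ be such that each point of $M_\RR$ is within distance $\kappa$ of $M$ in the maximum norm. Take $o$ from the definition of admissibility of $J$, subtract a small multiple of $m_0$, and rescale. In this way we achieve that $o_i\geq\kappa+1$ for $i\notin L$ and $o_i\leq-\kappa$ for $i\in J$. The equation has an integer solution $d^*$ within distance $\kappa$ of $pt-\one+o$. Since $t_i=1$ only for $i\in J$, this solution has the required properties for large $p$.

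Now let $r\geq1$ and $e=\nu r+1$. Given $d_1,\ldots,d_{r-1}\in D$, we define
\[
b_1=b,\qquad b_{s+1}=qb_s+d_s,\qquad a=pb_r+d^*.
\]
By induction, $[b_s]=(q^s-1)\delta+\gamma$. Hence $[a]=(p^e-1)\delta$. As $a\geq0$, we have $a\in\MA_e$.

Suppose that $p^{e-j}a'\leq a$ for some $0<j<e$ and $a'\in\MA_j$. Since $d^*\leq(p-1)\one$, we get $a'\leq\lfloor b_r/p^{\nu r-j}\rfloor$. In particular, $a'$ is supported on $L$, so that $(p^j-1)\delta\in G_L$. Hence $j=\nu s$ for some $1\leq s\leq r$, and $a'\leq b_s$. But then $\gamma=[b_s-a']\in H_L$, which is false. Thus $a$ is indecomposable.

We have found $|D|^{r-1}$ indecomposable elements of $\MA_e$. Each of them is the sum of a minimal element, which is again indecomposable, and an element $m\in S$. The entries of $m$ outside $L$ are at most those of $d^*$. So by Lemma~\ref{bounded} there are only boundedly many possibilities for $m$. By (\ref{count}), $c_{\nu r+1}$ is therefore at least a fixed positive multiple of $(cq^\ell)^{r-1}$. This gives $\cx(K[S])\geq c^{1/\nu}p^\ell\geq cp^\ell$.
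\end{proof}

If $M$ is defined by a single equation $\sum_i w_ia_i=0$ with coprime weights $w_i$, then $G=\ZZ$, and $\ell$ is easily found from (\ref{uncovered}). One has to look for $\gamma\in G_L\setminus H_L$ such that $\delta-\gamma=\sum_{i\in L}t_iw_i$ with $t$ as in (\ref{round}). We give three examples.

For $m$ weights equal to $1$ and $m'$ weights equal to $-1$, where $m>m'\geq2$, the choice $\gamma=-1$ gives $\ell=m-1$. This is the theorem of Enescu and Yao \cite{EY2}.

Next take $m\geq2$ weights equal to $3$ and two weights equal to $-1$. Then $\MP$ has a bounded face of dimension $m-1$. For every bounded face, an element $\gamma\in G_L\setminus H_L$ satisfies $\gamma\leq-3$, and so $\delta-\gamma>3m$. Hence $\ell=-\infty$, although the ring is not $\mathbb Q$-Gorenstein. In particular, Miyazaki's formula for Hibi rings fails for general toric rings.

Finally, for the weights $3,6,9,-1,-1$ we have $\delta=16$, and $\MP$ has a bounded face of dimension $2$. As in the previous example, the faces whose support contains the first index are completely covered. For $L=\{2,3\}$ we may take $\gamma=3$, and we obtain $\ell=1$. So the limit can be finite and still smaller than the dimension of the largest bounded face.

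\medskip
The rings in Theorem~\ref{nolimit} involve a curve of high genus, whose positive $a$-invariant is essential for the construction. Toric rings, in contrast, are strongly $F$-regular. We do not know whether the limit Frobenius complexity exists whenever almost all reductions modulo $p$ are strongly $F$-regular. Nor do we know a ring for which the limit exists, is finite and is not an integer.

\end{document}
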